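# Generic rotations make Minkowski sums smooth: a disproof and a sharp replacement of a theorem of Belegradek and Jiang

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belegradek and Jiang state that there are $C^\infty$ strictly convex plane bodies $A,B$ such that $R(A)+B$ is not $C^{4,\alpha}$ for a generic rotation $R$. We show that this is false. For any two $C^\infty$ plane convex bodies, $R(A)+B$ is $C^\infty$ outside a compact set of rotations of upper box dimension zero. We then give a short proof of the strongest correct version: "generic $R$" can be replaced by "every $R\in E$" exactly when $E$ has upper box dimension zero. Finally, we prove generic smoothness in every dimension.

## 1. Introduction

A convex body is of class $C^{k,\alpha}$ if its boundary is. Minkowski addition can destroy smoothness.

- In the plane, a sum of two analytic convex bodies is $C^{6,2/3}$, and this is sharp (Kiselman [K2]).
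- In the plane, a sum of two $C^\infty$ convex bodies is $C^4$ but need not be $C^{4,\alpha}$ (Boman [B1]).
- In dimension $n\ge3$, a sum of two $C^\infty$ convex bodies need not be $C^2$ (Kiselman [K1], Boman [B2]).

Ghomi asked whether smoothness can be recovered by rotating one summand. Belegradek and Jiang proved that a generic rotation, in the sense of Baire category, does this if the zero set of the Gaussian curvature of one summand has countable spherical image [BJ, Theorem 1.2]. Their main theorem goes in the opposite direction.

> **Claim** [BJ, Theorem 1.4]. For any $\alpha\in(0,1)$ there are $C^\infty$ strictly convex plane convex bodies $A,B$ such that $R(A)+B$ is not $C^{4,\alpha}$ for any generic $R\in SO(2)$.

The aim of this work was a simpler proof of the Claim. **No proof is possible, because the Claim is false.** I know of no earlier correction. All references to [BJ] are to the arXiv version.

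### Results

Call a bounded set $X\subset\mathbb R$ **thin** if it has upper box dimension zero. This means that, for every $\varepsilon>0$, it can be covered by $O(\delta^{-\varepsilon})$ intervals of length $\delta$ as $\delta\to0$. Thin sets can be uncountable: an example is the Cantor set $\{\sum_{m\ge1} e_m2^{-m^2}:e_m\in\{0,1\}\}$.

Subsets, closures and finite unions of thin sets are thin. If $X$ and $Y$ are thin, so are $X+Y$ and $X-Y$, since covers by $N$ and $N'$ intervals of length $\delta$ give a cover by $NN'$ intervals of length $2\delta$. The closure of a thin set has measure zero, so thin sets are nowhere dense.

Write $R_\varphi$ for the rotation by $\varphi$. A subset of $SO(2)$ is thin if its set of angles in $[0,2\pi)$ is thin.

**Theorem 1 (the Claim is false).** *Let $A,B$ be $C^\infty$ plane convex bodies. There is a compact thin set $\Sigma\subset SO(2)$ such that $R(A)+B$ is $C^\infty$ for every $R\notin\Sigma$.*

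The complement of $\Sigma$ is open and dense, so it meets every comeager set. This contradicts the Claim.

**Theorem 2 (sharp replacement).** *Let $E\subset SO(2)$ be thin. There are $C^\infty$ strictly convex plane bodies $A,B$ such that, for every $R\in E$ and every $\alpha\in(0,1]$, the body $R(A)+B$ is not $C^{4,\alpha}$.*

By Theorem 1, this conclusion is impossible for every set $E$ that is not thin.

**Theorem 3 (all dimensions).** *Let $A,B\subset\mathbb R^n$, $n\ge 2$, be convex bodies of class $C^{k,\alpha}$, where $k\ge n+1$ and $0\le\alpha\le1$. There is a compact set $\Sigma\subset SO(n)$ of Haar measure zero such that $R(A)+B$ is $C^{k,\alpha}$ for every $R\notin\Sigma$. The same holds for the classes $C^\infty$ and $C^\omega$.*

This answers Ghomi's question affirmatively for $k\ge n+1$. It also answers [BJ, Question 1.5] negatively: no two $C^\infty$ convex bodies in $\mathbb R^n$ have a non-smooth sum after every rotation.

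### What is new and what is borrowed

To my knowledge, the three theorems are new. Their ingredients are classical.

- Lemma 4 is the usual implicit function argument; compare [BJ, Section 2].
- Lemma 5 is a one-variable case of Yomdin's quantitative Sard theorem [Y].
- Lemma 6 is a monotone version of a known construction of functions with prescribed critical values; see Bates and Norton [BN].
- The idea of adding a quartic point to a nearly flat arc is Boman's [B1]. Here Rolle's theorem replaces the computation of the sum.
- Theorem 3 follows the pattern of Thom's parametric transversality argument.

All three lemmas are proved below. No result of [BJ] or [B1] is used.

## 2. The disproof

For a $C^2$ convex body $K$, let $\nu_K$ be the outer unit normal and put $S_K(p)=d\nu_K(p)$. This is a symmetric positive semidefinite operator on $\nu_K(p)^\perp$. In the plane it is the curvature.

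**Lemma 4.** *Let $A,B\subset\mathbb R^n$ be convex bodies of class $C^{k,\alpha}$ with $k\ge2$, or of class $C^\infty$ or $C^\omega$. Suppose that $S_A(a)+S_B(b)$ is invertible whenever $\nu_A(a)=\nu_B(b)$. Then $A+B$ is of the same class.*

*Proof.* Let $a+b$ be a boundary point of $A+B$, with $a\in A$ and $b\in B$, and let $u$ be an outer unit normal there. Then $a$ and $b$ maximize $\langle\cdot,u\rangle$ on $A$ and $B$, so $\nu_A(a)=\nu_B(b)=u$.

After translating the bodies and choosing coordinates, we have $a=b=0$ and $u=-e_n$. Near $0$, the bodies are the epigraphs of functions $f,g$ that vanish at $0$ together with their gradients. By hypothesis $D^2f(0)+D^2g(0)$ is invertible. By the implicit function theorem, the equation
$$\nabla f(y)=\nabla g(x-y)$$
has a $C^{k-1}$ solution $y=y(x)$ near $0$ with $y(0)=0$. Put $h(x)=f(y(x))+g(x-y(x))$.

The points $(y,f(y))\in\partial A$ and $(x-y,g(x-y))\in\partial B$ share the outer normal $(\nabla f(y),-1)$. Their sum $(x,h(x))$ is therefore the lowest point of $A+B$ over $x$. Since $A+B$ is convex and has an interior point on the positive $e_n$-axis, it coincides near $0$ with the epigraph of $h$.

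Differentiation gives
$$Dy=\big(D^2f(y)+D^2g(x-y)\big)^{-1}D^2g(x-y),\qquad \nabla h=(\nabla f)\circ y .$$
The first formula shows that $y$ is $C^{k-1,\alpha}$. The second then shows that $h$ is $C^{k,\alpha}$. In the smooth and analytic cases, $y$ and $h$ are smooth or analytic directly. ∎

**Lemma 5.** *The set of critical values of a $C^\infty$ function $\theta:[0,L]\to\mathbb R$ is compact and thin.*

*Proof.* Compactness is clear. Fix $r\ge1$ and $M>\max|\theta^{(r+1)}|$. Cut $[0,L]$ into $N$ equal closed intervals $J$.

If $\theta'$ has fewer than $r$ zeros in $J$, then $J$ contributes fewer than $r$ critical values. Otherwise, by Rolle's theorem, each of $\theta',\dots,\theta^{(r)}$ vanishes somewhere in $J$. Repeated integration then shows that $\theta(J)$ has length at most $M(L/N)^{r+1}$.

So $rN$ intervals of length $M(L/N)^{r+1}$ cover the critical values. Hence $O(\delta^{-1/(r+1)})$ intervals of length $\delta$ suffice, and $r$ is arbitrary. ∎

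*Proof of Theorem 1.* For $K=A,B$, traverse $\partial K$ once counterclockwise by arc length. Write the unit tangent as $e^{i\theta_K(s)}$ with $\theta_K$ smooth. The curvature is $\theta_K'$. By Lemma 5, the set $Z_K$ of tangent angles at points of zero curvature is compact and thin. Hence so is
$$\Sigma=\{R_\varphi:\varphi\in Z_B-Z_A\}.$$
If $R_\varphi\notin\Sigma$, then $Z_A+\varphi$ and $Z_B$ are disjoint modulo $2\pi$. So at points of $\partial R_\varphi(A)$ and $\partial B$ with the same outer normal, at least one of the two curvatures is positive. Lemma 4 applies. ∎

### Where the argument of [BJ] fails

In [BJ, Section 5], the directions of zero curvature form a Cantor set, obtained by repeatedly removing middle intervals. The authors argue that the removed angles can be chosen as small as one likes, and hence that each surviving interval can be made at least $1/3$ as long as its parent. They deduce that the difference set is the whole circle.

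Such ratios are impossible for a $C^\infty$ curve. The left endpoints of the intervals surviving step $m$ would be $2^m$ points at mutual distance at least $c\,3^{-m}$, contradicting Lemma 5.

The inference fails because the Cantor set has measure zero. The length of a surviving interval is therefore the sum of the gaps later removed from it, and making those gaps small also makes that interval small.

Consequently, the set of rotations $E_fE_g^{-1}$ in [BJ, Section 6] is nowhere dense, whereas the Baire argument there needs it to be dense.

## 3. The sharp replacement

### 3.1. Reduction to increasing functions

Let $K$ be a $C^1$ strictly convex plane body. Its tangent angle, as a function of arc length, is an increasing homeomorphism $\theta_K:\mathbb R\to\mathbb R$. If $K$ is $C^{4,\alpha}$, then $\theta_K$ is $C^{3,\alpha}$. Put $\sigma_K=\theta_K^{-1}$.

Let $p_K(t)$ be the boundary point with unit tangent $e^{it}$. Then $dp_K=e^{it}\,d\sigma_K$ in the Stieltjes sense. A sum of two such bodies is again $C^1$ and strictly convex, and $p_{A+B}=p_A+p_B$. Thus, with a suitable origin for arc length,
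$$\sigma_{R_\varphi(A)+B}(t)=\sigma_A(t-\varphi)+\sigma_B(t).\tag{1}$$

Call $\theta:\mathbb R\to\mathbb R$ an **angle function** if it is $C^\infty$, strictly increasing, and satisfies $\theta(s+L)=\theta(s)+\pi$ for some $L>0$. The curve $s\mapsto\int_0^se^{i\theta(v)}dv$ then closes up after length $2L$, and its tangent turns strictly monotonically through $2\pi$. So it bounds a $C^\infty$ strictly convex body $K$ with $\theta_K=\theta$.

**Lemma 6.** *For every thin $X\subset\mathbb R$ there is an angle function whose set of critical values contains $X$ and has the form $F+\pi\mathbb Z$ with $F$ thin.*

*Proof.* Let $F$ be the closure of $\{0,\pi\}\cup\big((X+\pi\mathbb Z)\cap[0,\pi]\big)$. It is thin. List the components of $[0,\pi]\setminus F$ as $(x_i,x_i+g_i)$, with $g_1\ge g_2\ge\cdots$. The list may be finite.

The points $x_1,\dots,x_i\in F$ are at mutual distance at least $g_i$. Hence $i\le C_\varepsilon g_i^{-\varepsilon}$ for every $\varepsilon>0$. In other words, $g_i=O(i^{-m})$ for every $m$.

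Put
$$\ell_i=i^{-2},\qquad L=\sum_i\ell_i,\qquad s_i=\sum_{k:\,x_k<x_i}\ell_k .$$
The intervals $I_i=(s_i,s_i+\ell_i)\subset[0,L]$ are disjoint and lie in the same order as the gaps of $F$. Their total length is $L$, so their union is dense in $[0,L]$.

Choose $\beta\in C^\infty(\mathbb R)$ that is positive on $(0,1)$, zero elsewhere, and has integral $1$. Set
$$\kappa(s)=\sum_i\frac{g_i}{\ell_i}\,\beta\Big(\frac{s-s_i}{\ell_i}\Big).$$
The $r$-th derivative of the $i$-th term is $O(g_i\,i^{2r+2})$, which is summable. So $\kappa$ is smooth on $\mathbb R$, and it vanishes outside $(0,L)$. Extend $\kappa|_{[0,L]}$ periodically and let $\theta(s)=\int_0^s\kappa$. This function is smooth and strictly increasing.

Since $F$ has measure zero,
$$\theta(L)=\sum_i g_i=\pi,\qquad \theta(s_i)=\sum_{k:\,x_k<x_i}g_k=x_i .$$
Thus $\theta$ is an angle function that maps each $I_i$ onto $(x_i,x_i+g_i)$. It therefore maps the set $[0,L]\setminus\bigcup I_i$ of its critical points in $[0,L]$ onto $F$. ∎

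### 3.2. Proof of Theorem 2

Identify $E$ with a thin subset of $[0,2\pi)$. We arrange that, for each $\varphi\in E$, the curvature of $R_\varphi(A)+B$ has pairs of extremely close zeros, one of which is a nondegenerate minimum.

**Step 1: a model for $B$.** Let $\kappa_0$ be the smooth $1$-periodic function with
$$\kappa_0(s)=c\,e^{-1/(s(1-s))}\sin^2(\pi/s)\qquad(0<s<1),$$
where $c>0$ is chosen so that $\int_0^1\kappa_0=\pi$. Then $\theta_0(s)=\int_0^s\kappa_0$ is an angle function. Put $\sigma_0=\theta_0^{-1}$.

The zeros of $\kappa_0$ in $(0,1)$ are the points $1/j$, $j\ge2$. We have
$$t_j:=\theta_0(1/j)\le c\,e^{-j},\qquad \lambda_j:=\kappa_0''(1/j)=2c\pi^2j^4e^{-j^2/(j-1)}\ge c\,e^{-2j}.$$
In particular, $T=\{t_j:j\ge2\}$ is thin.

**Step 2: the body $A$.** Apply Lemma 6 to $T-E$. This gives an angle function $\theta_A$ whose set $Z=F+\pi\mathbb Z$ of critical values contains $T-E$. The set $Z+E$ has measure zero, because $F+E$ is thin.

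**Step 3: the body $B$.** For $j\ge2$, choose $\chi_j\in C_c^\infty((0,1))$ equal to $1$ near $1/j$, with pairwise disjoint supports. Then $\kappa_0$ has a positive minimum on the support of $\chi_j'$. Extend each $\chi_j$ with period $1$. Choose $\delta_j>0$ such that:

- **(a)** $\delta_j\|\chi_j\|_{C^j}\le2^{-j}$, and $\delta_j|\chi_j'|\le\kappa_0/2$ everywhere;
- **(b)** $\chi_j\big(\sigma_0(t_j-\delta_j)\big)=1$;
- **(c)** $\sup_t\big(\sigma_A(t+\delta_j)-\sigma_A(t)\big)+\sigma_0(t_j)-\sigma_0(t_j-\delta_j)\le e^{-j^2}$;
- **(d)** $t_j+\delta_j\notin Z+E$.

This is possible. Conditions (a)–(c) hold for all sufficiently small $\delta_j$, since $\sigma_A$ and $\sigma_0$ are uniformly continuous. Condition (d) holds for almost every $\delta_j$.

Define
$$\theta_B=\theta_0+\sum_{j\ge2}\delta_j\chi_j .$$
By (a), this function is smooth and $\theta_B'\ge\kappa_0/2$, so it is an angle function. By (b) and the equality $\chi_j(1/j)=1$,
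$$\sigma_B(t_j)=\sigma_0(t_j-\delta_j),\qquad \sigma_B(t_j+\delta_j)=1/j=\sigma_0(t_j).\tag{2}$$
For fixed $j$ and $u\to0$,
$$\theta_B(1/j+u)=t_j+\delta_j+\tfrac16\lambda_ju^3+O(u^4).\tag{3}$$

**Step 4: the sum is not $C^{4,\alpha}$.** Fix $\varphi\in E$ and $\alpha\in(0,1]$, and suppose that $R_\varphi(A)+B$ is $C^{4,\alpha}$. By (1), the inverse $\theta$ of
$$\sigma(t)=\sigma_A(t-\varphi)+\sigma_B(t)$$
is $C^{3,\alpha}$. Let $H$ be an $\alpha$-Hölder constant for the periodic function $\theta'''$.

Fix $j$ and put $x=\sigma(t_j)$ and $y=\sigma(t_j+\delta_j)$. By (2) and (c),
$$0<y-x\le e^{-j^2}.$$

*At $x$.* Since $t_j-\varphi\in Z$, the function $\sigma_A$ has derivative $+\infty$ at $t_j-\varphi$. Since $\sigma_B$ is increasing, $\sigma'(t_j)=+\infty$. Hence $\theta'(x)=0$.

*At $y$.* By (d), $t_j+\delta_j-\varphi\notin Z$, so $\sigma_A$ is differentiable at that point. For $t=\theta_B(1/j+u)$, formula (3) therefore gives $\sigma(t)=y+u+O(u^3)$. Using (3) again,
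$$\theta(y+v)=\theta(y)+\tfrac16\lambda_jv^3+o(v^3).$$
Hence $\theta'(y)=\theta''(y)=0$ and $\theta'''(y)=\lambda_j$.

Since $\theta'(x)=\theta'(y)=0$, Rolle's theorem gives a zero of $\theta''$ in $(x,y)$. Since also $\theta''(y)=0$, it then gives a zero $z\in(x,y)$ of $\theta'''$. Therefore
$$c\,e^{-2j}\le\lambda_j=\theta'''(y)-\theta'''(z)\le H(y-x)^\alpha\le He^{-\alpha j^2}.$$
This is false for large $j$. ∎

## 4. All dimensions

We use Sard's theorem [S] in the following form: if $m\ge d$ and $r\ge m-d+1$, then the critical values of a $C^r$ map from an $m$-manifold to a $d$-manifold form a set of measure zero.

*Proof of Theorem 3.* The Gauss maps $\nu_A$ and $\nu_B$ are $C^n$. Consider the compact set
$$M=\{(R,a,b)\in SO(n)\times\partial A\times\partial B:\ R\,\nu_A(a)=\nu_B(b)\}.$$
For each unit vector $e$, the map $R\mapsto Re$ is a submersion onto $S^{n-1}$. So $M$ is a $C^n$ submanifold of codimension $n-1$, and
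$$\dim M=\dim SO(n)+n-1 .$$
Let $\Sigma$ be the set of critical values of the projection $M\to SO(n)$. It is compact, and it has measure zero by Sard's theorem.

Let $(R,a,b)\in M$ with $R\notin\Sigma$, and put $u=\nu_B(b)$. Consider the operators
$$P=S_{R(A)}(Ra)=R\,S_A(a)\,R^{-1},\qquad Q=S_B(b)$$
on $u^\perp$. The tangent space of $M$ at $(R,a,b)$ consists of the triples $(XR,v,w)$, with $X$ skew-symmetric, $v\in T_a\partial A$ and $w\in T_b\partial B$, that satisfy
$$Xu+P(Rv)=Qw .$$
Since $R$ is a regular value, every skew-symmetric $X$ occurs in such a triple. The vectors $Xu$ fill $u^\perp$, so
$$\operatorname{im}P+\operatorname{im}Q=u^\perp .$$

The operators $P$ and $Q$ are symmetric, so taking orthogonal complements gives $\ker P\cap\ker Q=0$. They are also positive semidefinite, so $P+Q$ is positive definite. Thus Lemma 4 applies to $R(A)$ and $B$ for every $R\notin\Sigma$. ∎
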